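\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dvg}{\operatorname{div}}

\begin{document}

\title{A short proof of the convergence of the Yamabe flow\\
on manifolds with minimal boundary}
\author{Claude}
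\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almaraz and Sun proved that the Yamabe flow on a compact manifold with minimal
boundary converges, in every dimension $n\geq3$, provided that certain masses
are positive. We give a short proof of their theorem under the same hypotheses.
It uses a single test function construction and treats one bubble at a time.

MSC classes: 53C21, 53E99, 35K55.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamilton's Yamabe flow deforms a Riemannian metric within its conformal class,
with the aim of making the scalar curvature constant. On closed manifolds, Chow
\cite{chow}, Ye \cite{ye}, and Schwetlick and Struwe \cite{ss} proved convergence
under additional assumptions. Brendle \cite{b05,b07} proved it for all initial
data, given the positivity of mass.

Let $(M^n,g_0)$, $n\geq3$, be a compact connected Riemannian manifold with
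boundary. We write $R_g$ for the scalar curvature of a metric $g$, $\Rbar_g$ for
its average, and $H_g$ for the mean curvature of $\pa M$, that is, the divergence
of the outward unit normal. Escobar \cite{escobar} introduced the invariant
\[
Q(M)=\inf_{g\in[g_0]}\Vol(g)^{-\frac{n-2}{n}}
\Big(\int_MR_g\,dv_g+2\int_{\pa M}H_g\,d\sigma_g\Big).
\]
The corresponding flow is
\begin{equation}\label{flow}
\pa_tg=-(R_g-\Rbar_g)\,g\quad\text{in }M,\qquad H_g=0\quad\text{on }\pa M.
\end{equation}
It is due to Brendle \cite{b02}, who showed that it converges if $Q(M)\leq0$, and
also if $M$ is locally conformally flat with umbilic boundary.

To state the general result, assume $Q(M)>0$ and put $d=[\frac{n-2}{2}]$. Let
$\cZ$ be the set of $x_0\in M$ at which the Weyl tensor is
$o(\dist(\cdot,x_0)^{d-2})$ and, if $x_0\in\pa M$, the trace-free second
fundamental form is $o(\dist(\cdot,x_0)^{d-1})$. This set is conformally
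invariant. For $x_0\in\cZ$ and $g\in[g_0]$, let $G$ be the Green function with
pole $x_0$ of the conformal Laplacian of $g$, with the conformal boundary
condition. The metric $\bar g_{x_0}=G^{4/(n-2)}g$ on $M\setminus\{x_0\}$ is
scalar-flat with minimal boundary, and up to a constant factor it does not depend
on $g$. Its end has coordinates $y$, with values in $\R^n$ if $x_0\notin\pa M$
and in $\R^n_+=\{y_n\geq0\}$ if $x_0\in\pa M$, in which $\gamma=\bar g_{x_0}$
satisfies $\pa^j(\gamma_{ab}-\delta_{ab})=O(|y|^{-\tau-j})$ for $j\leq2$ and some
$\tau>\frac{n-2}2$. Its mass is
\begin{equation}\label{mass}
m(\gamma)=\lim_{r\to\infty}\Big\{
\sum_{a,b}\int_{|y|=r}(\pa_b\gamma_{ab}-\pa_a\gamma_{bb})\frac{y_a}{r}
+\sum_{i<n}\int_{|y|=r,\ y_n=0}\gamma_{in}\frac{y_i}{r}\Big\}.
\end{equation}
The second sum is omitted if $x_0\notin\pa M$, and then $m$ is the ADM mass. The
limit is the same in all such coordinates; see \cite{bartnik} and
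\cite[Section 3]{abl}.

We give a new proof of the main theorem of Almaraz and Sun.

\begin{theorem}[\cite{as}]\label{main}
Suppose that $Q(M)>0$ and that $m(\bar g_{x_0})>0$ for every $x_0\in\cZ$. Then
the solution of \eqref{flow} starting from any metric in $[g_0]$ with minimal
boundary is defined for all $t\geq0$. As $t\to\infty$ it converges smoothly to a
metric of constant scalar curvature with minimal boundary.
\end{theorem}

The statement in \cite{as} also excludes the hemisphere, which the mass
hypothesis already does. For other manifolds that hypothesis follows from the
positive mass theorem if $n\leq7$ or $M$ is spin, as explained in \cite{as}. For
the positive mass theorem in arbitrary dimension see \cite{bw}. No such theorem
is used below.

The only earlier proof that we know is the one in \cite{as}, which relies at many
points on computations in \cite{almaraz,b05,b07,bc}. Like it, we follow the
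strategy of \cite{b05}: test functions lead to a one-sided \L ojasiewicz
inequality, which shows that the flow has finite length. We use no estimate from
these five papers. There are three simplifications.

\emph{One bubble at a time.} In \cite{as,b05} an almost critical function is
approximated by a sum of bubbles, and all their interactions are estimated from
pointwise bounds. The recent papers \cite{cm,jxz} on related problems also work
with sums of bubbles. We instead split a supersolution $u$ exactly into two
supersolutions, $u=u'+u''$, where $u'$ is close to one bubble and
\[
\|\min(u',u'')\|^2=\langle u',u''\rangle
\]
in the energy inner product. This identity and the Sobolev inequality control the
interaction, and induction on the energy does the rest.

\emph{Only the energy of the test function matters.} We need no estimate for the
equation it satisfies, for its normal derivative, or for its dependence on
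parameters. The classical second variation formula on the sphere, with $H^1$
bounds, is then enough to construct it. The same construction covers centers on
the boundary, near it, and far from it.

\emph{No curvature algebra.} We choose coordinates in which the Taylor polynomial
of the metric lies in a complement of the range of the conformal Killing
operator. This replaces conformal normal and conformal Fermi coordinates, as well
as the study of the linearized Weyl tensor and second fundamental form.

Several ideas are borrowed. Gluing a bubble to the Green function is due to
Schoen \cite{schoen}. Correcting it by means of a vector field, and playing the
Taylor polynomial of the metric against the mass, are due to Brendle \cite{b07},
and on the boundary to Brendle and Chen \cite{bc}. Their pointwise identity is a
form of the second variation formula. The favorable sign of the interaction goes
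back to Bahri and Coron \cite{bahri}, and potentials of nonnegative sources are
used to exploit it in \cite{cm}. Our splitting is a fixed point of a thresholding
map of Merriman--Bence--Osher type, whose monotonicity is of the kind found in
\cite{eo}.

Section \ref{sec:prelim} lists the results we quote and gives long-time
existence. The test functions are built in Section \ref{sec:test}, and the
\L ojasiewicz inequality is proved in Section \ref{sec:blowup}. Theorem
\ref{main} is deduced in Section \ref{sec:main}. An appendix contains the one
estimate we need for the Green function.

\section{Preliminaries and long-time existence}\label{sec:prelim}

\begin{notation}
Put $p=\frac{n+2}{n-2}$, $q=\frac{2n}{n+2}$ and $c_n=\frac{n-2}{4(n-1)}$, so that
$pq=p+1$. The $L^r$ norm is $\|\cdot\|_r$. The letter $X$ stands for $\R^n$ or
$\R^n_+$, and conditions on $\pa X$ are void in the first case. Indices $a,b$ run
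from $1$ to $n$, the index $i$ runs from $1$ to $n-1$, and repeated indices are
summed. We set $B_r=\{x\in X:|x|<r\}$ and
$\dot H^1(X)=\{w\in L^{p+1}(X):\nabla w\in L^2(X)\}$. Fix a smooth radial
function $0\leq\chi\leq1$ that equals $1$ near $\{|x|\leq1\}$ and has compact
support in $\{|x|<2\}$, and put $\chi_r(x)=\chi(x/r)$.
\end{notation}

The energy of a function on a region $\Omega$ is
\[
\cE_g(u;\Omega)=\int_\Omega(|du|_g^2+c_nR_gu^2)\,dv_g
+2c_n\int_{\Omega\cap\pa M}H_gu^2\,d\sigma_g,
\]
and likewise on $X$. We omit $\Omega$ when it is the whole space. On $M$ we have
$\cE_{f^{4/(n-2)}g}(u)=\cE_g(fu)$.

\begin{convention}
The hypotheses of Theorem \ref{main} are in force throughout. Since $Q(M)>0$, a
conformal change by the first eigenfunction of $\cE_{g_0}$ lets us assume
$R_{g_0}>0$ and $H_{g_0}=0$. Integrals over $M$ use $g_0$ unless another metric
is indicated.
\end{convention}

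We give $H^1(M)$ the norm $\|u\|^2=\cE_{g_0}(u)$, with inner product
$\langle\cdot,\cdot\rangle$. Let $L=-\Delta_{g_0}+c_nR_{g_0}$, with the Neumann
condition. Then $L^{-1}:L^q\to H^1$ is bounded. The heat kernel of $L$ is positive
and continuous for $t>0$, so for each constant $A\geq0$
\begin{equation}\label{lower}
(L+A)^{-1}f\geq c(A)\int_Mf\qquad\text{if }f\geq0,
\end{equation}
with $c(A)>0$. Define
\[
U_{\xi,\eps}(x)=\bigg(\frac{\sqrt{n(n-2)}\,\eps}{\eps^2+|x-\xi|^2}\bigg)^{\frac{n-2}2},
\qquad Y=Y(X)=\Big(\int_XU_{0,1}^{p+1}\Big)^{2/n}.
\]
When $X=\R^n_+$ we always take $\xi\in\pa X$. These functions solve
$-\Delta U=U^p$, and $U^{4/(n-2)}\delta$ extends to a round metric $g_S$ on $S^n$
of sectional curvature $K=\frac4{n(n-2)}$.

Besides standard elliptic and parabolic theory, the inequalities of Sobolev and
Hardy, and the invariance of the mass, we quote four results.
\begin{itemize}
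\item[(F1)] A nonnegative $H^1_{loc}$ weak solution of $Lu=u^p$ on $M$, or of
$-\Delta u=u^p$ on $\R^n$, is smooth \cite{cherrier,trudinger}, hence positive or
zero. The positive solutions on $\R^n$ are the $U_{\xi,\eps}$ \cite{cgs}.
\item[(F2)] The metric $g_S$ is a critical point of
$\mathcal S(g)=c_n\int_{S^n}R_g\,dv_g-Y(\R^n)\Vol(g)^{(n-2)/n}$. If $T$ is
trace-free and divergence-free, then
$\mathcal S''(T,T)=-\frac{c_n}2\int_{S^n}(|\nabla T|^2+2K|T|^2)$
\cite[Theorem 4.60]{besse}.
\item[(F3)] Let $(\cD V)_{ab}=\pa_aV_b+\pa_bV_a-\frac2n(\dvg V)\delta_{ab}$. On a
bounded connected Lipschitz domain in $\R^n$, $n\geq3$, Korn's inequality
$\|V\|_{H^1}\leq C(\|\cD V\|_2+\|V\|_2)$ holds, and the kernel of $\cD$ consists
of polynomials \cite[Section 1]{dain}.
\item[(F4)] If $j$ is real analytic near $0\in\R^N$, then
$|j(z)-j(0)|\leq C|\nabla j(z)|^\beta$ near $0$ for some $\beta\in(1,2]$
(\L ojasiewicz; see \cite[p.~538]{simon}).
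\end{itemize}

The rest of this section is standard; compare \cite{as,b05}. Write
$g(t)=u(t)^{4/(n-2)}g_0$. Then $Lu=c_nR_gu^p$, and \eqref{flow} becomes the
Neumann problem for
\begin{equation}\label{floweq}
\pa_tu^p=-\tfrac{n+2}{4c_n}Lu+\tfrac{n+2}4\Rbar_g\,u^p.
\end{equation}
It has a solution on a maximal time interval, smooth for $t>0$. We move the time
origin so that it is smooth up to $t=0$. The volume $\Vol=\int_Mu^{p+1}$ is
constant, and
\begin{equation}\label{decay}
\frac d{dt}\Rbar_g=-\frac{n-2}2\int_M(R_g-\Rbar_g)^2\,dv_g .
\end{equation}
Thus $\Rbar_g$ decreases to a limit $\Rbar_\infty\geq Q(M)\Vol^{-2/n}>0$. Also
$\pa_tR_g=(n-1)\Delta_gR_g+R_g(R_g-\Rbar_g)$, and $R_g$ satisfies the Neumann
condition because $\pa_t\log u$ does. The reaction term is positive where
$R_g<0$. The maximum principle gives a constant $C$, independent of time, with
\begin{equation}\label{Rlower}
R_g\geq-C,\qquad\pa_t\log u=\tfrac{n-2}4(\Rbar_g-R_g)\leq C.
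\end{equation}

\begin{proposition}\label{long}
If $u$ is bounded on $M\times[0,T)$, where $T\leq\infty$, then so are $1/u$ and
all derivatives of $u$. The flow exists for all time.
\end{proposition}

\begin{proof}
If $u\leq\Lambda$, then $(L+A)u\geq0$ for some constant $A$, by \eqref{Rlower}.
So \eqref{lower} gives $u\geq c\int_Mu\geq c\Lambda^{-p}\Vol$. Now \eqref{floweq}
is a uniformly parabolic equation in divergence form for $u^p$, and $u$ is
uniformly H\"older continuous by the De Giorgi--Nash theorem. The $L^r$ and
Schauder estimates bound all derivatives (see \cite{lieberman}; note that
$c_n\Rbar_g=\|u\|^2/\Vol$). Finally, \eqref{Rlower} bounds $u$ on finite time
intervals.
\end{proof}

\section{The test functions}\label{sec:test}

\subsection{Adapted charts and some algebraic preliminaries}

By a \emph{perturbation} we mean a smooth field $h$ of trace-free symmetric
matrices on a subset of $X$, with $h_{in}=0$ on $\pa X$. The metric $\exp(h)$ then
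has determinant one, and $\pa_n$ is normal to $\pa X$.

For $1\leq k\leq d$, let $\mathcal P_k$ be the space of perturbations that are
homogeneous polynomials of degree $k$. Let $\mathcal V_k$ be the space of
homogeneous polynomial vector fields of degree $k+1$ with $V_n=\pa_nV_i=0$ on
$\pa X$. Then $\cD\mathcal V_k\subset\mathcal P_k$. Fix a linear complement
$\cN_k$ of this subspace, and put $\cN=\cN_1\oplus\dots\oplus\cN_d$. We write
$\cH=\sum\cH_k$ for its elements and $|\cH_k|$ for the Euclidean norm of the
coefficients. If $n=3$, then $\cN=0$.

\begin{lemma}\label{korn}
Let $A_r=B_{2r}\setminus\overline{B_r}$. There is $c=c(n)>0$ such that
\[
\int_{A_r}|\cH-\cD V|^2\geq c\sum_k|\cH_k|^2r^{2k+n}
\]
for all $r>0$, all $\cH\in\cN$, and all $V\in H^1(A_r)$ with $V_n=0$ on $\pa X$.
\end{lemma}

\begin{proof}
By scaling we take $r=1$. By (F3) and Rellich's theorem, the tensors $\cD V$ form
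a closed subspace of $L^2(A_1)$. Since $\cN$ has finite dimension, it suffices to
show that $\cD V=\cH$ forces $\cH=0$. The derivatives of $V$ of order $d+1$ lie in
the kernel of $\cD$, so $V$ is a polynomial. On $\pa X$ we have $V_n=0$ and
$\pa_nV_i=\cH_{in}-\pa_iV_n=0$. Taking homogeneous parts gives
$\cH_k\in\cD\mathcal V_k\cap\cN_k=0$.
\end{proof}

Extend $(M,g_0)$ smoothly beyond its boundary. Charts at interior points are
allowed to leave $M$.

\begin{definition}
Let $x_0\in M$, with $X=\R^n_+$ if $x_0\in\pa M$ and $X=\R^n$ otherwise. An
\emph{adapted chart} at $x_0$ is a chart $\psi$ defined on some $B_r\subset X$,
with $\psi(0)=x_0$, together with a metric $g=f^{4/(n-2)}g_0$ with $f(x_0)=1$. We
require that $\psi^*g=\exp(h)$, where $h$ is a perturbation whose Taylor
polynomial $\cH$ of degree $d$ at $0$ lies in $\cN$. In particular $h(0)=0$.
\end{definition}

\begin{lemma}\label{charts}
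There are adapted charts at all points of $M$, with a common radius $r$ and with
uniform bounds on all derivatives of $\psi$, $\psi^{-1}$ and $\log f$.
\end{lemma}

\begin{proof}
Start from normal coordinates, or Fermi coordinates if $x_0\in\pa M$, and put
$h=\log((\det g_0)^{-1/n}g_0)$. This is a perturbation with $h(0)=0$. For
$V\in\mathcal V_k$, the map $x\mapsto x+V(x)$ preserves $\pa X$ and the direction
of $\pa_n$ along it. Composing the chart with this map replaces $h$ by a
perturbation of the form $h+\cD V+O(|x|^{k+1})$. We can therefore arrange
$\cH_k\in\cN_k$ for $k=1,\dots,d$ in turn, choosing $V$ as a linear function of
$\cH_k$ at each step. Finally take $f^{4/(n-2)}=(\det g_0)^{-1/n}$ near $x_0$ and
cut off $\log f$. All the bounds are uniform because $M$ is compact.
\end{proof}

We fix these charts from now on.

\begin{definition}
Let $x_\nu$ be a sequence of boundary points or a sequence of interior points,
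with adapted charts $\psi_\nu$, $g_\nu=f_\nu^{4/(n-2)}g_0$. Put $\delta_\nu=1$ in
the first case and $\delta_\nu=\dist(x_\nu,\pa M)$ in the second. Let
$\eps_\nu>0$ satisfy $\eps_\nu/\delta_\nu\to0$. The \emph{rescaling} of a function
$\phi_\nu$ on $M$ is
\[
\tilde\phi_\nu(y)=\eps_\nu^{\frac{n-2}2}\,(\phi_\nu/f_\nu)(\psi_\nu(\eps_\nu y)).
\]
Its domain exhausts $X$ as $\nu\to\infty$. The \emph{bubble} with centers $x_\nu$
and scales $\eps_\nu$ is the sequence $\bar u_\nu$ of functions, supported in the
charts, whose rescalings are $\chi_{\sqrt{\delta_\nu/\eps_\nu}}\,U_{0,1}$.
\end{definition}

The rescaled metrics converge to the Euclidean one. Hence
$\bar u_\nu\rightharpoonup0$, and both $\|\bar u_\nu\|^2$ and
$\int_M\bar u_\nu^{p+1}$ tend to $Y^{n/2}$. If $\|\phi_\nu\|\leq1$, a subsequence
of $\tilde\phi_\nu$ converges, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$,
to some $\phi\in\dot H^1(X)$ with $\|\nabla\phi\|_2\leq1$. The tails of $U_{0,1}$
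are small in $\dot H^1$ and $L^{p+1}$, so
\begin{equation}\label{limits}
\langle\bar u_\nu,\phi_\nu\rangle\to\int_X\nabla U_{0,1}\cdot\nabla\phi,\qquad
\int_M\bar u_\nu^{p+1-j}\phi_\nu^j\to\int_XU_{0,1}^{p+1-j}\phi^j\quad(j=1,2).
\end{equation}
In particular $\|\bar u_\nu-L^{-1}\bar u_\nu^p\|\to0$.

Given a bubble, put
\[
F(u)=\|u\|^2-Y\|u\|_{p+1}^2,\qquad u\in H^1(M).
\]
The goal of this section is the following proposition.

\begin{proposition}\label{test}
Let $\bar u_\nu$ be a bubble, and let $W_\nu=\alpha_\nu U_{\xi_\nu,\lambda_\nu}$
with $(\alpha_\nu,\xi_\nu,\lambda_\nu)\to(1,0,1)$. Along a subsequence there are
$v_\nu\in H^1(M)$ and a constant $c>0$ such that
\[
\|v_\nu-\bar u_\nu\|\to0,\qquad
F(v_\nu)\leq-c\,\|\tilde v_\nu-W_\nu\|^2_{L^2(B_1)}.
\]
\end{proposition}

\subsection{The second variation}

In this subsection $U=U_{\xi,\eps}$ with $|\xi|\leq\eps$, and
$\varrho(x)=\eps+|x|$. For a compactly supported perturbation $h$ on $X$ put
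\[
F_h(u)=\cE_{\exp(h)}(u)-Y\|u\|_{L^{p+1}(X)}^2,\qquad
[h]=|h|+\varrho|\pa h|,\qquad\|h\|_*^2=\int_X[h]^2\varrho^{-2}U^2 .
\]
For $w\in\dot H^1(X)$, let $\Theta(h,w)$ be the coefficient of $t^2$ in the Taylor
expansion of $F_{th}(U+tw)$. In particular,
\begin{equation}\label{hess}
\Theta(0,w)=\int_X|\nabla w|^2-p\int_XU^{p-1}w^2
+(p-1)Y^{-n/2}\Big(\int_XU^pw\Big)^2.
\end{equation}

\begin{lemma}\label{second}
The following statements hold uniformly in $\xi$ and $\eps$.
\begin{itemize}
\item[(i)] $\Theta$ is a bounded quadratic form for the norm
$\|h\|_*+\|\nabla w\|_2$. As $\sup[h]+\|\nabla w\|_2\to0$,
\[
F_h(U+w)=\Theta(h,w)+o(1)\big(\|h\|_*^2+\|\nabla w\|_2^2\big).
\]
\item[(ii)] For each $h$ there are $w\in\dot H^1(X)$ and a vector field
$V\in H^1_{loc}(X)$, with $V_n=0$ on $\pa X$, such that
\[
\|\nabla w\|_2\leq C\|h\|_*,\qquad
\Theta(h,w)\leq-c\int_X|h-\cD V|^2\varrho^{-2}U^2 .
\]
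\item[(iii)] $\Theta(0,w)\geq0$, with equality only if $w$ is tangent at $U$ to
the family $\{\alpha U_{\xi,\eps}\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniformity follows by translation and dilation, since $\varrho$ is comparable to
$\eps+|x-\xi|$.

Let $g=\exp(h)$. As $\det g=1$, we have
$R_g=-\pa_a\pa_bg^{ab}+\mathfrak q_h(\pa h)$, where $\mathfrak q_h$ is a quadratic
form depending smoothly on the value of $h$. On $\pa X$ we have $g^{in}=0$. Taking
the divergence of the unit normal $-g^{an}/\sqrt{g^{nn}}$ gives
$2H_g\,d\sigma_g=-\pa_ng^{nn}\,dx_1\cdots dx_{n-1}$. This cancels the boundary
term in an integration by parts, and so
\begin{equation}\label{firstorder}
\cE_g(u)=\int_X\Big(g^{ab}\pa_au\,\pa_bu+2c_n\,u\,\pa_au\,\pa_bg^{ab}
+c_n\mathfrak q_h(\pa h)\,u^2\Big).
\end{equation}
We use this formula to define $F_h$ for Lipschitz $h$ as well.

If $X=\R^n_+$, extend the tensor $h$ and the function $w$ by reflection in
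$\pa X$. The extension of $h$ is Lipschitz because $h_{in}=0$ on $\pa X$, and
$F_h(U+w)$ is doubled. It is thus enough to treat compactly supported Lipschitz
$h$ on $\R^n$, provided that the map $h\mapsto(V,w)$ in (ii) commutes with the
reflection.

Expand \eqref{firstorder} with $u=U+w$, and use $|\nabla U|\leq CU/\varrho$. For
bounded $[h]$, the terms of order $j$ in $h$ and of order $l\leq2$ in $w$ are
bounded pointwise by
\[
C[h]^j\,(U/\varrho)^{2-l}\,(|\nabla w|+|w|/\varrho)^l .
\]
By Hardy's inequality, the terms with $j+l\leq2$ are continuous for our norm, and
the remainder is at most $C\sup[h]\,(\|h\|_*^2+\|\nabla w\|_2^2)$. The function
$\|\cdot\|_{p+1}^2$ is $C^2$ near $U$, and $F_0(U)=0$. So (i) holds once the linear
terms are shown to vanish.

Suppose that $h$ is smooth and $w=U\omega$ with $\omega\in C^\infty(S^n)$. Then
\[
F_{th}(U+tw)=\mathcal S(g_t),\qquad g_t=(U+tw)^{\frac4{n-2}}\exp(th),
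\]
and $g_t$ is a path of smooth metrics on $S^n$ starting at $g_S$. By (F2) the
linear terms vanish, and by density they vanish for all $h$ and $w$.

To prove (ii), we view symmetric tensors on $(S^n,g_S)$ as endomorphisms. The
initial velocity of $g_t$ is then $h+\frac4{n-2}\omega I$, and the Lie derivative
of $g_S$ along $V$ is $\cD V+\frac2n(\dvg_{g_S}V)I$. The operator $\cD^*\cD$ on
$S^n$ is elliptic. Let $V$ be the solution of $\cD^*\cD V=\cD^*h$ that is
orthogonal to $\ker\cD$, and put
\[
T=h-\cD V,\qquad\omega=\tfrac{n-2}{2n}\dvg_{g_S}V,\qquad w=U\omega .
\]
This construction is linear and commutes with the reflection. The tensor $T$ is
trace-free and divergence-free. Since
\begin{equation}\label{stereo}
\int_{\R^n}|\nabla(U\varphi)|^2=\int_{S^n}(|\nabla\varphi|^2+\varphi^2)
\qquad\text{for }\varphi\in H^1(S^n),
\end{equation}
we have $\|\nabla w\|_2\leq C\|V\|_{H^2(S^n)}\leq C\|h\|_{H^1(S^n)}\leq C\|h\|_*$.
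The last step uses that $U^{2/(n-2)}$ and the Christoffel symbols of $g_S$ are
$O(1/\varrho)$. For smooth $h$, the velocity of $g_t$ is $T$ plus a Lie
derivative. As $\mathcal S$ is invariant under diffeomorphisms and critical at
$g_S$, (F2) gives
\[
\Theta(h,w)=\tfrac12\mathcal S''(T,T)\leq-c\,\|T\|^2_{H^1(S^n)}.
\]
This inequality extends to Lipschitz $h$ by density. Hardy's inequality and
\eqref{stereo} with $\varphi=|T|$ give
$\int|T|^2\varrho^{-2}U^2\leq C\|T\|^2_{H^1(S^n)}$, which proves (ii).

Part (iii) is well known \cite{be}. With $w=U\omega$ and $\bar\omega$ the mean of
$\omega$, \eqref{hess} and \eqref{stereo} give
$\Theta(0,w)=\int_{S^n}(|\nabla\omega|^2-nK(\omega-\bar\omega)^2)$. The number
$nK$ is the first nonzero eigenvalue of $S^n$, and its eigenspace is spanned by
$\pa_\eps U/U$ and the $\pa_{\xi_a}U/U$.
\end{proof}

\subsection{The mass term}

Given an adapted chart, a function $G$ that is smooth away from its center, and a
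small $\rho>0$, define
\begin{equation}\label{mu}
\mu(\rho)=\cE_g\big(\chi_\rho|x|^{2-n}+(1-\chi_\rho)G;\,M\setminus B_\rho\big)
-\cE_{\exp(\chi_\rho h)}\big(|x|^{2-n};\,X\setminus B_\rho\big).
\end{equation}
The next lemma expresses the mass as a renormalized energy; compare \cite{hh}.

\begin{lemma}\label{masslemma}
Suppose that $\cH=0$ in an adapted chart at $x_0$. Let $G$ be the Green function
of $g$ with pole $x_0$, normalized by $G\sim|x|^{2-n}$. Then $x_0\in\cZ$ and
$\lim_{\rho\to0}\mu(\rho)=-c_nm(\bar g_{x_0})<0$.
\end{lemma}

\begin{proof}
Since $h=O(|x|^{d+1})$, the curvature of $g$ is $O(|x|^{d-1})$. If $x_0\in\pa M$,
the second fundamental form is $O(|x|^d)$. So $x_0\in\cZ$.

Consider the metrics
\[
\gamma^1=\big(\chi_\rho|x|^{2-n}+(1-\chi_\rho)G\big)^{\frac4{n-2}}g,\qquad
\gamma^2=|x|^{-4}\exp(\chi_\rho h).
\]
Both have $R=0$ and $H=0$ outside $B_{2\rho}$. Integrate by parts in \eqref{mu}.
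The two boundary terms on $|x|=\rho$ coincide, so
\[
\mu(\rho)=c_n\big(\mathcal I(\gamma^1)-\mathcal I(\gamma^2)\big),\qquad
\mathcal I(\gamma)=\int_{A_\rho}R_\gamma\,dv_\gamma
+2\int_{A_\rho\cap\pa X}H_\gamma\,d\sigma_\gamma .
\]
In the coordinates $y=x/|x|^2$, the region $A_\rho$ becomes $A_r$ with
$r=1/(2\rho)$. By Lemma \ref{green}, both metrics satisfy
$\pa^j(\gamma-\delta)=O(r^{-\tau-j})$ there, for $j\leq2$ and a fixed
$\tau>\frac{n-2}2$. The same holds for $\bar g_{x_0}$. All three have
$\gamma_{in}=0$ on $\pa X$. With $P_a=\pa_b\gamma_{ab}-\pa_a\gamma_{bb}$, it
follows that
\[
R_\gamma=\pa_aP_a+O(r^{-2\tau-2}),\qquad 2H_\gamma=P_n+O(r^{-2\tau-1}).
\]
By the divergence theorem, $\mathcal I(\gamma)$ is the flux of $P$ through
$|y|=2r$, minus its flux through $|y|=r$, plus $O(r^{n-2-2\tau})$. Near $|y|=2r$
the two metrics agree. Near $|y|=r$ we have $\gamma^1=\bar g_{x_0}$ and
$\gamma^2=\delta$. The second sum in \eqref{mass} vanishes, and the lemma follows.
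\end{proof}

\subsection{The energy estimate}

\begin{proof}[Proof of Proposition \ref{test}]
By homogeneity we may assume $\alpha_\nu=1$. Pass to a subsequence along which
$x_\nu$, $\psi_\nu$ and $g_\nu$ converge smoothly.

\medskip\noindent\emph{Step 1: the outer function.}
We choose a function $G$, and hence $\mu(\rho)$, in each of three cases. If
$\delta_\nu$ is bounded below, the limit is an adapted chart with the same $X$.
Let $\cH^*$ be its Taylor polynomial.
\begin{itemize}
\item[(a)] If $\cH^*\neq0$, take $G=0$.
\item[(b)] If $\cH^*=0$, take the Green function of Lemma \ref{masslemma} at the
limit point.
\item[(c)] In the remaining case we may assume $\delta_\nu\to0$. Replace
$\psi_\nu$, $g_\nu$, $\eps_\nu$ by $\psi_\nu(\delta_\nu\,\cdot)$,
$\delta_\nu^{-2}g_\nu$, $\eps_\nu/\delta_\nu$, and change $f_\nu$ accordingly.
This affects neither the rescaling of functions nor the condition $\cH\in\cN$.
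Now $h_\nu\to0$ smoothly on compact sets, and along a subsequence
$\psi_\nu^{-1}(M)$ converges smoothly to a half-space $\Omega$ with
$\dist(0,\pa\Omega)=1$. Take $G=\chi_\Lambda|x|^{2-n}$ in the chart $\psi_\nu$.
Formula \eqref{mu} for the limit space $\Omega$ reads
\[
\mu(\rho)=\int_{\Omega\setminus B_\rho}|\nabla G|^2
-\int_{\R^n\setminus B_\rho}\big|\nabla|x|^{2-n}\big|^2 .
\]
This does not depend on $\rho$, and it tends to
$-\int_{\R^n\setminus\Omega}|\nabla|x|^{2-n}|^2$ as $\Lambda\to\infty$. Fix
$\Lambda$ so that it is negative.
\end{itemize}
Thus $\lim_{\rho\to0}\mu(\rho)<0$ in cases (b) and (c).

\medskip\noindent\emph{Step 2: the inner function.}
We drop the index $\nu$ from $h$ and $\cH$, and put
\[
\eps=\eps_\nu\lambda_\nu,\qquad U=U_{\eps_\nu\xi_\nu,\,\eps},\qquad
\kappa=\big(\sqrt{n(n-2)}\,\eps\big)^{\frac{n-2}2}.
\]
Then $U$ is comparable to $\kappa\varrho^{2-n}$. We take $\rho$ small and then
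$\nu$ large. In the rest of the proof, $o(1)$ denotes a quantity with
$\lim_{\rho\to0}\limsup_{\nu\to\infty}|o(1)|=0$, and the constants $c,C$ depend on
neither $\rho$ nor $\nu$.

Let $h^0=\chi_{\rho^2}\cH$ and
\[
a^2=\kappa^2\sum_r\sum_{k=1}^d|\cH_k|^2r^{2k+2-n},
\]
where $r$ runs over the numbers $2^{-j}\rho^2\geq\eps$ with $j\geq1$. Since
$2\leq2k\leq n-2$,
\begin{equation}\label{asize}
c\,\kappa^2\log(\rho^2/\eps)\sum_k|\cH_k|^2\leq a^2\leq C\eps^2|\log\eps| .
\end{equation}
The contribution of $A_r$ to $\|h^0\|_*^2$ is at most a constant times the $r$-th
term of $a^2$. The contributions of the central ball and of $A_{\rho^2}$ are
bounded in the same way by the terms with the smallest and the largest $r$. So
$\|h^0\|_*\leq Ca$. Apply Lemma \ref{second}(ii) to $h^0$, and Lemma \ref{korn} on
each $A_r$. We obtain $w$ with
\begin{equation}\label{gain}
\|\nabla w\|_2\leq Ca,\qquad\Theta(h^0,w)\leq-ca^2 .
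\end{equation}

Choose a logarithmic cutoff $0\leq\zeta\leq1$, equal to $1$ on $B_{2\rho^2}$ and
supported in $B_\rho$, with $|x||\nabla\zeta|\leq C/|\log\rho|$. By Hardy's
inequality, $\|\nabla(\zeta w)\|_2\leq(1+o(1))\|\nabla w\|_2$. Also
$\int_{\{\zeta\neq1\}}U^{p+1}=o(1)$. The terms of $\Theta$ that involve $h^0$ are
integrals over its support, where $\zeta=1$. Hence \eqref{hess} gives
\begin{equation}\label{cut}
\Theta(h^0,\zeta w)-\Theta(h^0,w)=\Theta(0,\zeta w)-\Theta(0,w)\leq o(1)\,a^2 .
\end{equation}

Next, $\chi_\rho h-h^0=\chi_\rho(h-\cH)+(\chi_\rho-\chi_{\rho^2})\cH$, and
$[\chi_\rho(h-\cH)]\leq C\varrho^{d+1}$. Using $2d+4>n$ and \eqref{asize}, we get
\begin{equation}\label{rest}
\|\chi_\rho h-h^0\|_*^2\leq C\kappa^2\rho^{2d+4-n}
+C(\rho)\,\kappa^2\sum_k|\cH_k|^2=o(1)(a^2+\kappa^2).
\end{equation}
Finally, $\sup[\chi_\rho h]\leq C\rho$ and $a=o(1)$. So Lemma \ref{second}(i) and
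\eqref{gain}--\eqref{rest} yield
\begin{equation}\label{inner}
F_{\chi_\rho h}(U+\zeta w)\leq-ca^2+o(1)(a^2+\kappa^2).
\end{equation}

\medskip\noindent\emph{Step 3: gluing.}
Using the chart $\psi_\nu$, define
\[
v=\chi_\rho U+\zeta w+\kappa(1-\chi_\rho)G,\qquad v_\nu=f_\nu v .
\]
By conformal invariance we may compute $F(v_\nu)$ from $g_\nu$ and $v$. On
$B_\rho$ these agree with $\exp(\chi_\rho h)$ and $U+\zeta w$. Outside $B_\rho$ we
have $\zeta w=0$, and for fixed $\rho$ the function $U/\kappa$ converges there to
$|x|^{2-n}$, both locally smoothly and in energy. The integrals of $v^{p+1}$ and
$U^{p+1}$ outside $B_\rho$ are at most $C(\rho)\kappa^{p+1}$. Therefore
\[
\kappa^{-2}\big(F(v_\nu)-F_{\chi_\rho h}(U+\zeta w)\big)\to\mu(\rho)
\qquad\text{as }\nu\to\infty .
\]
Together with \eqref{inner}, this gives
\[
F(v_\nu)\leq-ca^2+\mu(\rho)\kappa^2+o(1)(a^2+\kappa^2).
\]
In case (a), $\kappa/a\to0$ for fixed $\rho$, by \eqref{asize}. In cases (b) and
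(c), $\mu(\rho)$ has a negative limit. In every case we can fix $\rho$ so that
$F(v_\nu)\leq-\frac c2a^2$ for large $\nu$. By the Sobolev inequality,
$\|\tilde v_\nu-W_\nu\|_{L^2(B_1)}\leq C\|w\|_{p+1}\leq Ca$. Lastly,
$\|v_\nu-\bar u_\nu\|\to0$, because $a\to0$, $\kappa\to0$ and $W_\nu\to U_{0,1}$
in $\dot H^1(X)$.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

For $u\geq0$ put
\[
J(u)=\frac12\|u\|^2-\frac1{p+1}\int_Mu^{p+1},\qquad e(u)=Lu-u^p .
\]

\begin{definition}
A bounded sequence $u_\nu$ in $H^1(M)$ is \emph{admissible} if each $u_\nu$ is the
image under $L^{-1}$ of a nonnegative function in $L^q$, and
$\|e(u_\nu)\|_q\to0$.
\end{definition}

Such functions are nonnegative. A weak limit $u_\infty$ of an admissible sequence
solves $Lu_\infty=u_\infty^p$. By (F1) it is smooth, and it is positive or zero.

\begin{proposition}\label{loj}
For each such $u_\infty$ there are exponents $s\in(1,q]$ and $\beta\in(s,2]$ with
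the following property. Put $D(e)=\|e\|_q^2+\|e\|_s^\beta$. If $u_\nu$ is
admissible, $u_\nu\rightharpoonup u_\infty$ and $J(u_\nu)\to\ell$, then along a
subsequence
\begin{equation}\label{lojineq}
J(u_\nu)-\ell\leq C\,D(e(u_\nu)).
\end{equation}
\end{proposition}

In this section constants may depend on the sequence but not on $\nu$, and
inequalities are asserted for large $\nu$. We often omit the index and write $e$
for $e(u_\nu)$. We treat two special cases first and then reduce to them.

\subsection{The case of no bubbles}

The following lemma fixes the exponents. Its proof is the usual
Lyapunov--Schmidt reduction \cite{b05,simon}.

\begin{lemma}\label{nobubble}
There are $s\in(1,q]$ and $\beta\in(s,2]$, depending only on $u_\infty$, such that
\eqref{lojineq} holds for every admissible sequence that converges to $u_\infty$
in $H^1$. If $u_\infty=0$, then $s=q$.
\end{lemma}

\begin{proof}
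If $u_\infty=0$, then
$\|u\|^2=\int u^{p+1}+\int eu\leq o(1)\|u\|^2+C\|e\|_q\|u\|$. So
$J(u)\leq C\|e\|_q^2$, and we take $s=q$, $\beta=2$.

Let $u_\infty>0$, and let $\Pi$ be the $L^2$ projection onto the kernel
$\mathcal K$ of $L-pu_\infty^{p-1}$. The operator
$\mathcal A=L-pu_\infty^{p-1}+\Pi$, with the Neumann condition, is invertible from
$C^{2,\alpha}$ to $C^\alpha$, and from $W^{2,r}$ to $L^r$ for $1<r<\infty$. The
analytic inverse function theorem gives an analytic family of positive functions
$y_z\in C^{2,\alpha}$, for small $z\in\mathcal K$, with
\[
e(y_z)+\Pi(y_z-u_\infty)=z,\qquad y_0=u_\infty .
\]
By (F4) applied to $z\mapsto J(y_z)$, there is $\beta\in(1,2]$ with
$J(y_z)-J(u_\infty)\leq C\|e(y_z)\|_1^\beta$. Fix $s$ with $1<s<\min(q,\beta)$.

Take $z=\Pi(u-u_\infty)$ and $\phi=u-y_z$, so that $z\to0$ and $\|\phi\|\to0$.
Then $e(y_z)=\Pi\phi$ and
\[
\mathcal A\phi=e+b\phi,\qquad
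b=p\int_0^1\big((y_z+t\phi)^{p-1}-u_\infty^{p-1}\big)\,dt\to0
\quad\text{in }L^{n/2}.
\]
For $1<r<n/2$ we have $\|b\phi\|_r\leq C\|b\|_{n/2}\|\phi\|_{W^{2,r}}$. Since
$\phi\in W^{2,q}$, it follows that $\|\phi\|_{W^{2,r}}\leq C\|e\|_r$ for $r=s,q$.
Hence $J(y_z)-J(u_\infty)\leq C\|e\|_s^\beta$. By the convexity of $t^{p+1}$,
\[
J(u)-J(y_z)\leq\int_Me(y_z)\phi+\tfrac12\|\phi\|^2\leq C\|\phi\|^2
\leq C\|e\|_q^2 .\qedhere
\]
\end{proof}

\subsection{The case of one bubble}

\begin{lemma}\label{onebubble}
Let $u_\nu$ be admissible, with $\|u_\nu-\bar u_\nu\|\to0$ for some bubble
$\bar u_\nu$. Then $J(u_\nu)\to\frac1nY^{n/2}$, and along a subsequence
$J(u_\nu)-\frac1nY^{n/2}\leq C\|e(u_\nu)\|_q^2$.
\end{lemma}

\begin{proof}
The limit is clear, and also $F(u_\nu)\to0$. We first show that
\begin{equation}\label{Floj}
F(u_\nu)\leq C\|F'(u_\nu)\|^2 .
\end{equation}
Let $\mathcal T$ be the tangent space of the family $\{\alpha U_{\xi,\lambda}\}$
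at $U_{0,1}$. Its elements are analytic, so restriction embeds it in $L^2(B_1)$.
Let $P$ be the orthogonal projection of $L^2(B_1)$ onto $\mathcal T$. By the
inverse function theorem there are $W_\nu$ as in Proposition \ref{test} with
$PW_\nu=P\tilde u_\nu$. Let $v_\nu$ be the corresponding test functions, and write
\[
v_\nu=u_\nu+t_\nu\phi_\nu,\qquad\|\phi_\nu\|=1,\qquad0\leq t_\nu\to0 .
\]
Then $F(v_\nu)\leq-c\,t_\nu^2\|P\tilde\phi_\nu\|_{L^2(B_1)}^2$. Let $\phi$ be a
limit of $\tilde\phi_\nu$ as in \eqref{limits}. The whole segment from $u_\nu$ to
$v_\nu$ lies within $o(1)$ of $\bar u_\nu$. Taylor's formula, \eqref{limits} and
\eqref{hess} therefore give
\[
F(v_\nu)=F(u_\nu)+t_\nu F'(u_\nu)\phi_\nu
+t_\nu^2\big(1-\|\nabla\phi\|_2^2+\Theta(0,\phi)+o(1)\big).
\]
Hence $F(u_\nu)\leq t_\nu\|F'(u_\nu)\|-(b+o(1))\,t_\nu^2$, where
\[
b=(1-\|\nabla\phi\|_2^2)+\Theta(0,\phi)+c\,\|P\phi\|_{L^2(B_1)}^2 .
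\]
The three terms are nonnegative. If the last two vanish, then $\phi=0$ by Lemma
\ref{second}(iii), and the first equals $1$. So $b>0$, and \eqref{Floj} follows.

Put $N=\|u\|_{p+1}$ and $\theta=1-YN^{1-p}$. Then $\frac12F'(u)=e+\theta u^p$ and
$F(u)=\int eu+\theta N^{p+1}$. Thus $\|F'(u)\|\leq C(\|e\|_q+|F(u)|)$. As
$F(u)\to0$, \eqref{Floj} implies $F(u)\leq C\|e\|_q^2$. Maximizing over $N$, we
conclude that
\[
J(u)=\tfrac12F(u)+\tfrac12YN^2-\tfrac1{p+1}N^{p+1}
\leq C\|e\|_q^2+\tfrac1nY^{n/2}.\qedhere
\]
\end{proof}

\subsection{The general case}

We need only the first step of Struwe's compactness argument \cite{struwe}.

\begin{lemma}\label{extract}
Suppose that no subsequence of the admissible sequence $u_\nu$ converges in $H^1$.
Then along a subsequence there is a bubble $\bar u_\nu$ such that
\begin{equation}\label{contains}
k_\nu:=\min(\bar u_\nu,|u_\nu-\bar u_\nu|)\to0\quad\text{in }L^{p+1}(M).
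\end{equation}
\end{lemma}

\begin{proof}
We may assume $\phi_\nu=u_\nu-u_\infty\rightharpoonup0$. Suppose that
$\int u_\nu^{p+1}\leq\theta$ on the support of a cutoff function $\zeta$. Testing
the equation $Lu_\nu=u_\nu^p+e$ with $\zeta^2\phi_\nu$ gives
\begin{equation}\label{epsreg}
\|\zeta\phi_\nu\|^2=\int_M(u_\nu^p-u_\infty^p)\zeta^2\phi_\nu+o(1)
\leq C\theta^{2/n}\|\zeta\phi_\nu\|^2+o(1).
\end{equation}
For a small fixed $\theta$ this forces $\|\zeta\phi_\nu\|\to0$. Since no
subsequence converges, there are radii $r_\nu\to0$ such that the maximum of
$\int u_\nu^{p+1}$ over metric balls of radius $r_\nu$ equals $\theta$. Let
$y_\nu$ be the center of a maximizing ball. Along a subsequence,
$\dist(y_\nu,\pa M)/r_\nu$ tends to infinity or is bounded. Rescale by $r_\nu$,
about $y_\nu$ in the first case and about a nearest boundary point in the second.

A subsequence of the rescalings converges weakly in $H^1_{loc}$ to a nonnegative
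weak solution $W$ of $-\Delta W=W^p$ on $X$, with the Neumann condition. The
argument \eqref{epsreg} applies to the rescalings on every ball of radius $1/2$.
So they converge strongly in $L^{p+1}_{loc}$, and $W\neq0$. By even reflection and
(F1), $W=U_{\xi,\lambda}$, with $\xi\in\pa X$ if $X=\R^n_+$.

Now move the centers to the points corresponding to $\xi$, and take
$\eps_\nu=\lambda r_\nu$. Since $U_{0,1}$ is radial, $\tilde u_\nu\to U_{0,1}$ in
$L^{p+1}_{loc}$ in the adapted charts at the new centers. So
$u_\nu-\bar u_\nu\to0$ in $L^{p+1}$ on $\psi_\nu(B_{R\eps_\nu})$ for each $R$.
Outside that set, $\bar u_\nu$ is uniformly small in $L^{p+1}$ when $R$ is large.
\end{proof}

The next lemma separates this bubble from the rest of $u_\nu$.

\begin{lemma}\label{split}
Let $u_\nu$ be admissible and satisfy \eqref{contains}. For large $\nu$ we can
write $u=u'+u''$, where $\|u'-\bar u\|\to0$ and
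\begin{equation}\label{fixed}
Lu'=1_{\{u'\geq u''\}}Lu,\qquad Lu''=1_{\{u'<u''\}}Lu .
\end{equation}
The function $w=\min(u',u'')\geq0$ and the number $I=\langle u',u''\rangle$
satisfy
\begin{equation}\label{identity}
\|w\|^2=I,\qquad\int_Mw\,Lu=2I,\qquad I\to0 .
\end{equation}
\end{lemma}

\begin{proof}
We look for $u'$ as a fixed point of the map
\[
\Phi(y)=L^{-1}\big(1_{\{2y\geq u\}}Lu\big).
\]
By considering the cases $u\leq2\bar u$ and $u>2\bar u$, one checks that
\begin{equation}\label{pointwise}
\big|u\,1_{\{2\bar u\geq u\}}-\bar u\big|=k,\qquad
\big|u-|2\bar u-u|\big|=2k .
\end{equation}
The first identity gives $\Phi(\bar u)=L^{-1}\bar u^p+o(1)=\bar u+o(1)$ in $H^1$.
Choose positive numbers $\eta=\eta_\nu\to0$ with
$\|\Phi(\bar u)-\bar u\|\leq\eta$. Where the indicators of $\{2y\geq u\}$ and
$\{2\bar u\geq u\}$ differ, we have $|2\bar u-u|\leq2|y-\bar u|$, and so
$u\leq2|y-\bar u|+2k$. Since $Lu=u^p+e$, this gives
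\[
\|\Phi(y)-\Phi(\bar u)\|\leq C\|y-\bar u\|^p+C\|k\|_{p+1}^p+C\|e\|_q .
\]
Enlarge $\eta$, still tending to zero, so that it also bounds the sum of the last
two terms. As $p>1$, for large $\nu$ the map $\Phi$ preserves the set
\[
\mathcal C=\big\{y=L^{-1}(\theta Lu):\ \theta\in L^\infty(M),\ 0\leq\theta\leq1,
\ \|y-\bar u\|\leq3\eta\big\},
\]
which contains $\Phi(\bar u)$. For fixed $\nu$ this set is compact in $H^1$.
Indeed, $\theta\mapsto L^{-1}(\theta Lu)$ takes bounded weak-$*$ convergent
sequences to strongly convergent ones. This follows from Rellich's theorem if $Lu$
is bounded, and in general by truncating $Lu$ in $L^q$.

Let $y$ maximize $\|2y-u\|$ on $\mathcal C$. Put $z=2y-u$ and $z^+=2\Phi(y)-u$.
Then $|Lz|\leq Lu$, while $Lz^+=Lu$ where $z\geq0$ and $Lz^+=-Lu$ elsewhere. Hence
\[
\langle z^+,z\rangle=\int_M|z|\,Lu\geq\int_Mz\,Lz=\|z\|^2 .
\]
It follows that $\|z^+-z\|^2\leq\|z^+\|^2-\|z\|^2\leq0$. So $\Phi(y)=y$, and
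\eqref{fixed} holds with $u'=y$ and $u''=u-y$. In particular $u',u''\geq0$.

We have $w=\frac12(u-|z|)$ and $\|u\|^2-\|z\|^2=4I$. Since $z^+=z$, we also have
$\langle u,|z|\rangle=\|z\|^2=\||z|\|^2$. Expanding $\|w\|^2$ and
$\langle u,w\rangle$ gives the two identities in \eqref{identity}. Finally,
$w\leq k+|y-\bar u|$ by \eqref{pointwise}, so $2I=\int w\,Lu\to0$.
\end{proof}

\begin{lemma}\label{interaction}
In Lemma \ref{split}, suppose that $u_\nu\rightharpoonup u_\infty$, and take $s$
and $\beta$ from Lemma \ref{nobubble}. Then $u'$ and $u''$ are admissible,
$J(u)-J(u')-J(u'')\to0$, and
\begin{align}
J(u)&\leq J(u')+J(u'')-\tfrac14I+C\|e\|_q^2,\label{subadd}\\
D(e(u'))+D(e(u''))&\leq C\,D(e)+o(1)\,I.\label{errors}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{identity} and the Sobolev inequality,
\begin{equation}\label{moments}
\int_Mu^pw=2I+O\big(\|e\|_qI^{1/2}\big),\qquad
\int_Mw^{p+1}\leq CI^{\frac{p+1}2}=o(1)\,I .
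\end{equation}
We have
\[
J(u)-J(u')-J(u'')=I-\int_M\Xi,\qquad
\Xi=\frac{u^{p+1}-(u-w)^{p+1}-w^{p+1}}{p+1}.
\]
Clearly $0\leq\Xi\leq u^pw$, so this difference tends to zero. Moreover
$\Xi\geq\frac34u^pw-Cw^{p+1}$. For small $w/u$ this follows from Taylor's formula,
and otherwise the right side is nonpositive if $C$ is large. Thus
\[
J(u)-J(u')-J(u'')\leq-\tfrac12I+C\|e\|_qI^{1/2}+o(1)\,I,
\]
which gives \eqref{subadd}.

By \eqref{fixed}, at each point one of $e(u')$, $e(u'')$ equals $e+u^p-(u-w)^p$
and the other equals $-w^p$. Both are bounded in absolute value by
$|e|+pu^{p-1}w$. For $r=q$ and $r=s$ we claim that
\[
\int_M(u^{p-1}w)^r\leq\int_Mu^{pr-1}w\leq C\int_Mu^pw\leq C\big(I+\|e\|_q^2\big).
\]
The first inequality holds because $w\leq u$, and the last by \eqref{moments}. The
middle one is trivial for $r=q$, as $pq-1=p$. If $s<q$, then $u_\infty>0$, and
\eqref{lower} gives $u\geq c\int Lu\to c\int u_\infty^p>0$. So $u$ is bounded
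below, and the claim holds in this case too. Since $2/q>1$ and $\beta/s>1$, we
obtain $D(u^{p-1}w)=o(1)(I+\|e\|_q^2)$. This proves \eqref{errors}, and
admissibility follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loj}]
Take $s$ and $\beta$ from Lemma \ref{nobubble}. We argue by induction on the least
integer $N$ with $\limsup\|u_\nu\|^2<N\,Y(\R^n_+)^{n/2}$. If a subsequence
converges in $H^1$, Lemma \ref{nobubble} applies. Otherwise, Lemmas
\ref{extract}--\ref{interaction} split a subsequence as $u=u'+u''$. Then
$u''\rightharpoonup u_\infty$ and
\[
\|u''\|^2=\|u\|^2-\|u'\|^2-2I\leq\|u\|^2-Y(\R^n_+)^{n/2}+o(1).
\]
This is impossible if $N=1$. If $N>1$, the induction hypothesis applies to $u''$,
and Lemma \ref{onebubble} applies to $u'$. The limits of $J(u')$ and $J(u'')$ add
up to $\ell$. By \eqref{subadd} and \eqref{errors}, along a further subsequence,
\[
J(u)-\ell\leq C\,D(e(u'))+C\,D(e(u''))-\tfrac14I+C\|e\|_q^2\leq C\,D(e).\qedhere
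\]
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $u(t)$ be the solution from Section \ref{sec:prelim}. Replacing $g(t)$ by
$\lambda g(t/\lambda)$, we may assume $c_n\Rbar_\infty=1$. Put
\[
E(t)=\Rbar_{g(t)}-\Rbar_\infty\geq0,\qquad
\omega(t)=\|R_{g(t)}-\Rbar_{g(t)}\|_{L^2(g(t))}.
\]
By \eqref{decay}, $E'=-\frac{n-2}2\omega^2$.

\begin{proposition}\label{length}
We have $\int_0^\infty\omega\,dt<\infty$, and $u(t)$ converges in $L^{p+1}$ as
$t\to\infty$.
\end{proposition}

\begin{proof}
We claim that $E\leq\omega^\gamma$ for some $\gamma\in(1,2)$ and all large $t$. If
not, there are times $t_\nu\to\infty$ at which $E>\omega^{1+1/\nu}$. Since
$E\to0$, this forces $\omega(t_\nu)\to0$. For $u=u(t_\nu)$ we have
\[
J(u)=\Big(\frac1n+\frac{c_n}2E\Big)\Vol,\qquad
\|e(u)\|_q=c_n\|R_g-\Rbar_\infty\|_{L^q(g)}\leq C(\omega+E)\to0 .
\]
Put $\hat u=L^{-1}u^p=u-L^{-1}e(u)$. Then $\|\hat u-u\|\leq C\|e(u)\|_q$ and
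$e(\hat u)=u^p-\hat u^p$. H\"older's inequality and Taylor's formula give
\[
\|e(\hat u)\|_q\leq C\|e(u)\|_q,\qquad|J(\hat u)-J(u)|\leq C\|e(u)\|_q^2 .
\]
So the sequence $\hat u$ is admissible. Proposition \ref{loj} gives
$E\leq C(\omega+E)^\beta$ along a subsequence, with a fixed $\beta>1$. Hence
$\omega^{1+1/\nu}<E\leq C\omega^\beta$, which is impossible as $\omega\to0$. This
proves the claim.

If $E$ vanishes at some time, the flow is stationary from then on. Otherwise, for
large $t$,
\[
-\frac d{dt}E^{1-1/\gamma}=c\,E^{-1/\gamma}\omega^2\geq c\,\omega .
\]
In both cases $\omega$ is integrable. Since
$\|\pa_tu^{n/(n-2)}\|_2=\frac n4\omega$, the function $u^{n/(n-2)}$ converges in
$L^2$, and so $u$ converges in $L^{p+1}$.
\end{proof}

The last step combines the iteration of Brezis and Kato \cite{bk} with a potential
estimate familiar from nonlinear diffusion \cite{bv}.

\begin{proposition}\label{bounded}
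The function $u$ is bounded on $M\times[0,\infty)$.
\end{proposition}

\begin{proof}
Let $k=p(n-1)$, $y(t)=\int_Mu^{p+k}$ and $z(t)=\|u^{(k+1)/2}\|^2$. Multiplying
\eqref{floweq} by $u^k$ gives $y'\leq-cz+Cy$. For every $\Lambda>0$, the H\"older
and Sobolev inequalities give
\[
y\leq C\Lambda^{p+k}+C\Big(\int_{\{u>\Lambda\}}u^{p+1}\Big)^{2/n}z .
\]
By Proposition \ref{length}, the last integral tends to zero as
$\Lambda\to\infty$, uniformly in $t$. Taking $\Lambda$ large, we get
$y'\leq-y+C$. So $u^p$ is bounded in $L^n$, and $L^{-1}u^p$ is bounded in
$L^\infty$. Now apply $L^{-1}$ to \eqref{floweq} and integrate in time. This gives
$\int_{t-1}^tu(x,t')\,dt'\leq C$ for all $x\in M$ and $t\geq1$. By \eqref{Rlower},
$u(x,t)\leq Cu(x,t')$ for $t'\in[t-1,t]$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{long} and \ref{bounded}, the flow exists for all time, $u$ is
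bounded away from zero, and all its derivatives are bounded. The convergence in
Proposition \ref{length} is therefore smooth, and the limit is positive. The limit
metric has minimal boundary. Its scalar curvature is constant because $\omega$ is
integrable.
\end{proof}

\appendix
\section{An estimate for the Green function}

\begin{lemma}\label{green}
In the setting of Lemma \ref{masslemma}, let $\tau=\frac{n-2}2+\frac14$. Then
$\tau<d+1$, and near the pole
\[
|\pa^j(G-|x|^{2-n})|\leq C|x|^{\tau+2-n-j}\qquad(j\leq2).
\]
\end{lemma}

\begin{proof}
We have $d+1\geq\frac{n-1}2>\tau$, and also $\tau<n-2$. Let
$L_g=-\Delta_g+c_nR_g$ and $\mathcal B_g=\pa_{\mathbf n}+2c_nH_g$, where
$\mathbf n$ is the outward unit normal. Put $G_1=\chi_r|x|^{2-n}$ for a small
fixed $r$. As $h=O(|x|^{d+1})$, we have $L_gG_1=O(|x|^{d+1-n})$ away from the
pole. Since $\pa_n$ is normal to $\pa X$, we have $\pa_{\mathbf n}G_1=0$. So
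$\mathcal B_gG_1$ is the boundary value of a function that is $O(|x|^{d+2-n})$. In
both bounds each derivative costs one power of $|x|$.

These data lie in $L^\sigma(M)\times W^{1-1/\sigma,\sigma}(\pa M)$ for
$\sigma=n/(n-\tau)$. Because $Q(M)>0$, the boundary problem $(L_g,\mathcal B_g)$
has a solution $G_2\in W^{2,\sigma}(M)$ with these data. By the Sobolev embedding,
$G_2\in L^t$ with $n/t=n-2-\tau$. Elliptic estimates on the annuli $A_\rho$,
rescaled to unit size, now give
\[
|x|^j|\pa^jG_2|\leq C|x|^{-n/t}+C|x|^{d+3-n}\leq C|x|^{\tau+2-n}\qquad(j\leq2).
\]
The function $G_1-G_2$ solves the homogeneous problem away from the pole and is
asymptotic to $|x|^{2-n}$. By the maximum principle in the metric $g_0$, it equals
$G$.
\end{proof}

\end{document}
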